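# Heat kernels of non-symmetric stable-like operators from two explicit barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Chen and Zhang on heat kernels of time-dependent non-symmetric stable-like operators. Levi's parametrix series is replaced by an explicit subsolution and an explicit supersolution. The maximum principle squeezes the kernel between them, which gives its existence, its continuity and both sharp bounds at once. One Schauder-type inequality supplies the regularity. We also show that the derivative bounds in the original statement fail in certain ranges, and we prove corrected bounds there.

## 1. Introduction

Let $0<\alpha<2$, $\nu(dz)=|z|^{-d-\alpha}dz$ and $z^{(\alpha)}=(1_{\alpha>1}+1_{\alpha=1}1_{|z|\le1})z$. For a function $k$ on $\mathbb R^d$ put
$$L^kf(x)=\int\delta_zf(x)\,k(z)\,\nu(dz),\qquad \delta_zf(x)=f(x+z)-f(x)-z^{(\alpha)}\cdot\nabla f(x).$$
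Call $k$ *centred* if either $\alpha\ne1$, or $\int_{r<|z|<r'}zk(z)\,\nu(dz)=0$ for all $0<r<r'$.

Let $\kappa(t,x,z)$ be Borel and centred in $z$. Assume that for some $\beta\in(0,1]$ and $\beta'\ge0$,
$$\kappa_0^{-1}\le\kappa\le\kappa_0,\qquad|\kappa(t,x,z)-\kappa(t,y,z)|\le\kappa_0|x-y|^\beta m(z),\qquad m(z)=(1+|z|)^{\beta'}.\tag{1}$$
Since $\kappa$ is bounded, we may replace $(\beta,\beta')$ by $(\eta\beta,\eta\beta')$ for any $\eta\in(0,1]$. So, as in [5], we assume without loss of generality that $\beta'<\alpha$, and that $\beta'<\alpha-1$ if $\alpha>1$. Write
$$L^y_t=L^{\kappa(t,y,\cdot)},\qquad L_tf(x)=L_t^xf(x),\qquad H=\partial_t+L_t,$$
$$\tau=s-t,\qquad\ell=\tau^{1/\alpha},\qquad R_\tau(x)=(\ell^2+|x|^2)^{1/2},\qquad\rho_\tau=\tau R_\tau^{-d-\alpha}.$$
Estimates are stated for $\tau\le T$, with $T$ arbitrary. The constants in $\lesssim$ and $\asymp$ depend only on $d,\alpha,\beta,\beta',\kappa_0,T$ and the orders of differentiation. $BUC$ is the space of bounded uniformly continuous functions.

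**Theorem 1.** There is a unique continuous function $p_{t,s}(x,y)$, $0\le t<s$, with the following three properties. It is locally absolutely continuous in $t$, with
$$\partial_tp_{t,s}(x,y)+L_tp_{t,s}(\cdot,y)(x)=0\quad\text{for a.e. }t,$$
and the operators $P_{t,s}f(x)=\int p_{t,s}(x,y)f(y)\,dy$ satisfy:

(i) $\|P_{t,s}f-f\|_\infty\to0$ as $s-t\to0$, for $f\in BUC$.

(ii) For some $\sigma>\alpha$ and all $f\in BUC$, the functions $P_{t,s}f(x)$ and $\Delta^{\sigma/2}P_{t,s}f(x)$ are bounded and continuous on every $[0,s-\varepsilon]\times\mathbb R^d$.

Moreover:

(iii) $p_{t,s}(x,y)\asymp\rho_\tau(x-y)$.

(iv) For $0<\sigma<(\alpha+\beta)\wedge2$, the function $\Delta_x^{\sigma/2}p_{t,s}(x,y)$ is continuous in $(t,x)$, and
$$|\Delta_x^{\sigma/2}p_{t,s}(x,y)|\lesssim\begin{cases}\tau^{-\sigma/\alpha}(m\rho_\tau)(x-y),&\sigma\ge\alpha,\\ R_\tau(x-y)^{-d-\sigma},&\sigma<\alpha.\end{cases}$$

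(v) $|\nabla_x\log p_{t,s}(x,y)|\lesssim\tau^{-1/\alpha}$ if $\alpha>1$, or if $\alpha+\beta>1$ and $\beta'=0$. Whenever $\alpha+\beta>1$, this bound holds with the extra factor $m(x-y)$.

(vi) $\int p_{t,s}(x,y)\,dy=1$.

(vii) $\int p_{t,r}(x,z)p_{r,s}(z,y)\,dz=p_{t,s}(x,y)$ for $t<r<s$.

(viii) $P_{t,s}f-f=\int_t^sP_{t,r}L_rf\,dr=\int_t^sL_rP_{r,s}f\,dr$ for $f\in C_b^2$.

### Relation to the original statement

This is Theorem 1.1 of Chen and Zhang [5], in its arXiv version, under the same hypotheses. It includes the full range of $\sigma$ announced in their Remark 1.2. We have made explicit the absolute continuity in $t$ and the boundedness of $P_{t,s}f$, both of which their uniqueness proof uses.

There is one necessary change. In [5], the bound in (iv) is $\tau^{-\sigma/\alpha}\rho_\tau$ in all cases, and (v) has no extra factor when $\alpha=1$. Section 6 shows that those assertions are false in three ranges:

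- (iv) for $0<\sigma<\alpha$, even when $\kappa\equiv1$;
- (iv) for $\sigma\ge\alpha$ and $\beta'>0$;
- (v) for $\alpha=1$ and $\beta'>0$.

In every other case Theorem 1 gives the bound stated in [5].

### Previous work

Chen and Zhang [4] treated time-independent $\kappa$ that is even in $z$. Evenness was removed in [5] and by Jin [11]. More general jump measures and coefficients were treated by Grzywny and Szczypkowski [9] and by Chen and Zhang [6]. Minecki and Szczypkowski [14] gave an abstract framework for the construction.

These works, and all proofs of the theorem known to me, use Levi's method. For the full theorem this requires:

- convolution inequalities to sum the parametrix series;
- Hölder estimates for its sum;
- weighted estimates for the dependence of derivatives of the frozen kernel on the coefficient;
- cancellation arguments to differentiate a singular potential.

The lower bound is then proved separately, in [4] by a probabilistic argument. The paper [5] refers to [4] for most of these steps.

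### What is new

None of these steps is needed here. The main new ingredient is the pair of barriers in Proposition 4. In addition, the two-sided estimate for $x$-independent coefficients [5, Theorem 2.1] is reduced to one application of Gronwall's inequality.

The proof also covers (v) for $\alpha\le1/2$. That case is stated in [5], but the later treatments [6, Remark 1.4(iii)] and [15] require $\alpha>1/2$, and [12] requires additional symmetry.

Some ideas are borrowed. Splitting off an isotropic stable part comes from [4]. Barriers at isolated singularities are classical for second-order equations [8]. Unweighted Schauder estimates for stable-like operators are known [7, 13]. We prove the version we need, freezing the coefficient in Duhamel's formula as in [3, 10].

## 2. Preliminaries

Put $b=\beta\wedge(\alpha/2)$ and $\gamma=b/\alpha$. Fix $\theta\in(\alpha,(\alpha+\beta)\wedge2)$ with $\theta\ne1$. Let $C^a$ be the usual space of bounded Hölder functions, and write
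$$[f]_{a,r}(x)=\|f(x+r\,\cdot)\|_{C^a(B_1)},\qquad D_ef=f(\cdot+e)-f.$$
Besides the Lévy–Khintchine and Dynkin formulas, we use the following classical facts.

**(F1) The isotropic stable density.** The density $\zeta_\tau$ corresponding to a positive constant $k$ satisfies $\zeta_\tau\asymp\rho_\tau$ [1]. The identity $\nabla\zeta^{(d)}_\tau(x)=-2\pi x\,\zeta_\tau^{(d+2)}(x,0,0)$ (see [2]) then gives $|\nabla^j\zeta_\tau|\lesssim\ell^{-j}\rho_\tau$. The semigroup property gives $\rho_q*\rho_\tau\asymp\rho_{q+\tau}$.

**(F2) Hölder spaces** (see [16]). For non-integer $a\in(0,\theta)$ we have $\|f\|_{C^a}\lesssim\|f\|_\infty^{1-a/\theta}\|f\|_{C^\theta}^{a/\theta}$. If also $\theta-a<1$ and $|e|\le1$, then $\|D_ef\|_{C^a(B_1)}\lesssim|e|^{\theta-a}\|f\|_{C^\theta(B_2)}$. For continuous $f$,
$$\|f\|_{C^\theta(B_1)}\lesssim\sup_{B_2}|f|+\sup_{x\in B_2,\ 0<|e|\le1}|e|^{-\theta}|D_e^3f(x)|.$$
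Finally, $\|f\|_{C^\theta}\lesssim\|f\|_\infty+\|\Delta^{\sigma/2}f\|_\infty$ for $\sigma>\theta$.

### Elementary bounds

Let $k$ be centred with $|k|\le m$, and let $a\in(\alpha,2]$ and $r\le T^{1/\alpha}$. Taylor's formula on $|z|\le r$ gives
$$|L^kf(x)|\lesssim r^{-\alpha}[f]_{a,r}(x)+\int_{|z|>r}|f(x+z)|\,|k(z)|\,\nu(dz).\tag{2}$$
When $\alpha=1$, we first move the cut-off in $z^{(\alpha)}$ from $1$ to $r$, which centredness allows. For bounded $k$, (2) holds for all $r>0$.

Next,
$$\int_{|z|>\ell}(m\rho_\tau)(x+z)\,m(z)\,\nu(dz)\lesssim\tau^{-1}(m\rho_\tau)(x).\tag{3}$$
To see this, let $R=R_\tau(x)$. On $|z|\le R/2$, use $(m\rho_\tau)(x+z)\lesssim(m\rho_\tau)(x)$ and $\int_{|z|>\ell}m\,d\nu\lesssim\tau^{-1}$. On $|z|>R/2$, use $m(z)|z|^{-d-\alpha}\lesssim m(x)R^{-d-\alpha}$ and $\int m\rho_\tau\lesssim1$.

Combining (2) and (3),
$$[f]_{2,\ell}\lesssim\rho_\tau\quad\Longrightarrow\quad|L^kf|\lesssim m\,R_\tau^{-d-\alpha}.\tag{4}$$
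For bounded $k$ we may take $\beta'=0$, so the factor $m$ disappears.

### Frozen kernels

Let $g^y_{t,s}$ be the density of the increment over $[t,s]$ of the process with independent increments and generator $L^y_r$. Its Fourier transform is
$$\exp\int_t^s\!\!\int\big(e^{i\xi\cdot z}-1-i\xi\cdot z^{(\alpha)}\big)\kappa(r,y,z)\,\nu(dz)\,dr,$$
which has modulus at most $e^{-c|\ell\xi|^\alpha}$. By Fourier inversion, $(t,x)\mapsto g^y_{t,s}(y-x)$ solves $(\partial_t+L^y_t)g=0$. For the same reason, $g^y_{t,s}(y-\cdot)$ is continuous in $(t,s,y)$ in the supremum norm. Put $G^y_{t,s}f(x)=\int g^y_{t,s}(z)f(x+z)\,dz$.

**Lemma 2.** We have $g^y_{t,s}\asymp\rho_\tau$, $\ |\nabla^jg^y_{t,s}|\lesssim\ell^{-j}\rho_\tau$, and $\|g^y_{t,s}-g^{y'}_{t,s}\|_\infty\lesssim\ell^{-d}|y-y'|^\beta$.

*Proof.* Write $\tau^{-1}\int_t^s\kappa(r,y,\cdot)\,dr=\kappa_0^{-1}+k$, where $0\le k\le\kappa_0$. Then $g^y_{t,s}(x)=\mathbb E\,\zeta_\tau(x-Y_\tau)$, where $Y$ is the Lévy process with generator $L^k$.

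Let $\phi(r)=\mathbb E\,\rho_\tau(Y_r-x)$. By (4), $|L^k\rho_\tau|\lesssim\rho_\tau/\tau$, so $|\phi'|\lesssim\phi/\tau$. Hence $\phi(\tau)\asymp\phi(0)=\rho_\tau(x)$. The first two claims now follow from (F1).

By (2) applied to $e^{i\xi\cdot x}$, the Fourier transforms for $y$ and $y'$ differ by at most $C|y-y'|^\beta(1+\ell|\xi|)^2e^{-c|\ell\xi|^\alpha}$. Integrating in $\xi$ gives the third claim. ∎

### The maximum principle

Call $u$ *regular* on a compact time interval if $\sup_t\|u(t)\|_{C^\theta}<\infty$ and $u$ is a primitive in $t$ of a bounded Borel function $\partial_tu$. By (F2), $t\mapsto u(t)$ is then continuous in $C^a$ for every $a<\theta$. For regular $u$, Dynkin's formula and mollification in $x$ give
$$u(t)=G^y_{t,s}u(s)-\int_t^sG^y_{t,r}(\partial_r+L^y_r)u(r)\,dr.\tag{5}$$

**Lemma 3.** If $u$ is regular and $Hu\ge-c$, then $\sup u(t)\le\sup u(s)+c(s-t)$.

*Proof.* Let $\psi(x)=(1+|x|^2)^{\alpha/4}$. Applying (2) to $\psi-\psi(x)$ gives $|L_r\psi|\le C$. Let $\mu(t)$ be the maximum of $u(t)-\varepsilon\psi$, attained at $x_t$. Then $L_ru(t)(x_t)\le C\varepsilon$ for all $r$. By continuity of $r\mapsto u(r)$ in $C^a$, with $\alpha<a<\theta$,
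$$\mu(t)-\mu(t+h)\le u(t,x_t)-u(t+h,x_t)\le\int_t^{t+h}\big(c+L_ru(r)(x_t)\big)dr\le(c+C\varepsilon)h+o(h).$$
Since $\mu$ is Lipschitz, $\mu(t)\le\mu(s)+(c+C\varepsilon)(s-t)$. Let $\varepsilon\to0$. ∎

## 3. The barriers

Fix the pole $(s,y)$ and translate so that $y=0$. Regard $g=g^0_{t,s}(-x)$, $R=R_\tau(x)$ and $\rho=\rho_\tau(x)$ as functions of $(t,x)$. We interpolate between $g$ near the pole and a multiple of $\rho$ far from it. A large multiple gives a supersolution and a small one gives a subsolution.

**Proposition 4.** There are constants $M,K,\Lambda_\pm>0$, independent of the pole, such that
$$V_\pm=e^{\pm K\tau^\gamma}\big((1-\omega)g+\Lambda_\pm\,\omega\rho\big),\qquad\omega=\frac{MR^b}{1+MR^b},$$
satisfy $HV_+\le0\le HV_-$ for $0<\tau\le T$. Moreover $V_\pm\asymp\rho$ and $\int|V_\pm-g|\,dx\lesssim\tau^\gamma$.

*Proof.* **Step 1: choice of $M$.** We have $Hg=(L^x_t-L^0_t)g$. Apply (4), using the Hölder bound in (1) if $|x|\le1$ and the boundedness of $\kappa$ if $|x|>1$. This gives
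$$|Hg|\le c_0R^{b-d-\alpha}.$$
The contribution of long jumps,
$$I=\int_{|z|>R/2}g(t,x+z)\,\kappa(t,x,z)\,\nu(dz),$$
satisfies $2c_1\le R^{d+\alpha}I\le c_2$ for some $c_1,c_2>0$. The upper bound holds because $\int g\,dx=1$. For the lower bound, restrict $x+z$ to the ball of radius $\ell$ about $-2\ell x/|x|$, taking any direction if $x=0$. On that ball $g\gtrsim\ell^{-d}$ and $R\le|z|\le4R$.

Set $M=c_0/c_1$. Since $(1-\omega)R^b=\omega/M$,
$$c_1\,\omega R^{-d-\alpha}\le(1-\omega)Hg+\omega I\le(c_1+c_2)\,\omega R^{-d-\alpha}.\tag{6}$$

**Step 2: the error terms.** Put $E=\ell^bR^{-d-\alpha}=\tau^{\gamma-1}\rho$. We claim that
$$H\big((1-\omega)g\big)=(1-\omega)Hg+\omega I+O(E),\qquad H(\omega\rho)=-\omega R^{-d-\alpha}+O(E).\tag{7}$$
We use the elementary bounds
$$|\nabla^j\omega|\lesssim R^{b-j}\ \ (0\le j\le2),\qquad|D_z\omega|\lesssim|z|^b,\qquad\tau|\partial_tR|\lesssim\ell^2/R,\qquad\int R^b\rho\,dx=C\ell^b.$$
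They give $|\partial_t\omega|\lesssim\ell^b/\tau$. Applying (2) to $\omega-\omega(t,x)$ with $r=\ell$ gives $|L_t\omega|\lesssim\ell^b/\tau$. Thus $gH\omega=O(E)$.

The product rule reads
$$H\big((1-\omega)g\big)=(1-\omega)Hg-gH\omega-\int D_z\omega\,D_zg\;\kappa\,\nu(dz).$$
The product $D_z\omega\,D_zg$ is $O(\ell^{b-2}|z|^2\rho)$ for $|z|\le\ell$, and $O(|z|^b\rho)$ for $\ell<|z|\le R/2$. So the region $|z|\le R/2$ contributes $O(E)$. For $|z|>R/2$ write
$$D_z\omega\,D_zg=-\omega(x)g(x+z)+(\omega g)(x+z)-g(x)D_z\omega.$$
The first term integrates to $-\omega I$. The second contributes at most $CR^{-d-\alpha}\int\omega g\lesssim E$, and the third at most $C\rho R^{b-\alpha}\lesssim E$. This proves the first identity in (7).

For the second, direct differentiation gives
$$\partial_t(\omega\rho)=-\omega R^{-d-\alpha}+O(\ell^2R^{b-2-d-\alpha})=-\omega R^{-d-\alpha}+O(E).$$
Also, (2) with $r=R/2$ gives $|L_t(\omega\rho)|\lesssim R^{b-\alpha}\rho+R^{-d-\alpha}\int\omega\rho\lesssim E$.

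**Step 3: conclusion.** Take $\Lambda_-=c_1$ and $\Lambda_+=c_1+c_2$, and let $v_\pm=(1-\omega)g+\Lambda_\pm\omega\rho$. By Lemma 2, $v_\pm\asymp\rho$. By (6) and (7),
$$\pm Hv_\pm\le CE\le C'\tau^{\gamma-1}v_\pm.$$
Choosing $K=C'/\gamma$ gives $\pm HV_\pm\le0$. Finally, $|V_\pm-g|\lesssim R^b\rho$, and the integral of $R^b\rho$ is $C\tau^\gamma$. ∎

## 4. The Cauchy problem

A *weight* is a positive function $W$ such that
$$W(x+z)\lesssim W(x)\ \text{ for }|z|\le1,\qquad\int_{|z|>1}W(x+z)\,m(z)\,\nu(dz)\lesssim W(x).$$
Positive constants are weights. Put $\|f\|_a=\sup_x[f]_{a,1}(x)/W(x)$. The local inequalities in (F2) carry over to these norms.

For centred $k$ with $|k|\le m$, and for $|e|\le1$,
$$\|L^kf\|_0\lesssim\|f\|_\theta,\qquad\|L^kD_ef\|_0\lesssim|e|^{\theta-\alpha}\|f\|_\theta.\tag{8}$$
The first bound is (2). For the second, take $\varepsilon>0$ small and $r\le1$. Split the integral defining $L^k$ at $|z|=r$ and $|z|=1$, moving the cut-off to $r$ if $\alpha=1$. Taylor's formula gives
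$$\|L^kf\|_0\lesssim r^\varepsilon\|f\|_{\alpha+\varepsilon}+r^{-\varepsilon}\|f\|_{\alpha-\varepsilon}.$$
Apply this to $D_ef$ with $r=|e|$ and use (F2).

Since $D_e(L_tf)(x)=(L_t^{x+e}-L_t^x)f(x+e)+L^x_tD_ef(x)$, it follows from (8) that $L_t:C^\theta\to C^{\theta-\alpha}$ is bounded, uniformly in $t$.

**Lemma 5.** There is $\delta>0$ with the following property. If $u$ is regular on $[t,t+h]$ and $h\le1$, then
$$\|u(t)\|_\theta\lesssim h^{-\theta/\alpha}\sup\|u(r)\|_0+\sup\|Hu(r)\|_{\theta-\alpha}+h^\delta\sup\|u(r)\|_\theta,$$
where the suprema are over $r\in[t,t+h]$.

*Proof.* Call the three suprema $U$, $A$ and $N$. Fix $x_0$ and $0<|e|\le1$, and let $G=G^{x_0}$. By (5),
$$u(t)=G_{t,t+h}u(t+h)+\int_0^hG_{t,t+q}\Phi(t+q)\,dq,\qquad\Phi=(L-L^{x_0})u-Hu.$$
By Lemma 2, for $j\le3$,
$$|D_e^jG_{t,t+q}f(x_0)|\lesssim(1\wedge|e|q^{-1/\alpha})^j\sup_{|x-x_0|\le3|e|}(\rho_q*|f|)(x).\tag{9}$$
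Splitting at $|z|=1$ shows that, for $q\le1$,
$$\rho_q*W\lesssim W,\qquad\int\rho_q(z)(1\wedge|z|)^\beta W(x+z)\,dz\lesssim q^\gamma W(x).\tag{10}$$
Hence $|D_e^3G_{t,t+h}u(t+h)(x_0)|\lesssim|e|^\theta h^{-\theta/\alpha}UW(x_0)$.

In the integral term we put one difference on $\Phi$ and two on $G$. We have
$$D_e\Phi(x)=(L^{x+e}-L^x)u(x+e)+(L^x-L^{x_0})D_eu(x)-D_eHu(x).$$
So (1) and (8) give
$$|D_e\Phi(x)|\lesssim W(x)\Big(N|e|^\beta+\big(N(1\wedge|x-x_0|)^\beta+A\big)|e|^{\theta-\alpha}\Big).$$
By (9) with $j=2$ and (10),
$$|D_e^3G_{t,t+q}\Phi(x_0)|\lesssim W(x_0)(1\wedge|e|q^{-1/\alpha})^2\Big(N|e|^\beta+(Nh^\gamma+A)|e|^{\theta-\alpha}\Big).$$
Now $\int_0^h(1\wedge|e|q^{-1/\alpha})^2dq\lesssim h\wedge|e|^\alpha$. Take $\delta=\gamma\wedge\frac{\alpha+\beta-\theta}{\alpha}$, so that $|e|^\beta(h\wedge|e|^\alpha)\le h^\delta|e|^\theta$. Altogether,
$$|D_e^3u(t,x_0)|\lesssim|e|^\theta W(x_0)\big(h^{-\theta/\alpha}U+A+h^\delta N\big).$$
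The lemma follows from (F2). ∎

**Corollary 6.** Let $W=1$ or $W=(m\rho_\tau)(\cdot-y)$. If $u$ is regular on $[t,t+\tau/2]$, with $Hu=0$ and $|u|\le W$, then $[u(t)]_{\theta,\ell}\lesssim W$.

*Proof.* The function $\tilde u(r,x)=u(t+\tau r,y+\ell x)$ solves the equation with coefficient $\kappa(t+\tau r,y+\ell x,\ell z)$. This coefficient satisfies (1) with $Cm(\ell z)$ in place of $m(z)$. Since $1\le m(\ell z)\lesssim m(z)$, the proofs of (8) and Lemma 5 apply to it with uniform constants. By (3), $W(y+\ell x)+\varepsilon$ is a weight for $m(\ell\,\cdot)$, uniformly in $\varepsilon>0$.

With this weight, $N=\sup_{r<1/2}(\frac12-r)^{\theta/\alpha}\|\tilde u(r)\|_\theta$ is finite. Lemma 5 with $h=\eta(\frac12-r)$ and $\eta\le\frac12$ gives
$$N\le C\eta^{-\theta/\alpha}+C\eta^\delta N.$$
Fix $\eta$ small, absorb the last term, and let $\varepsilon\to0$. ∎

**Proposition 7.** There are Markov kernels $P_{t,s}(x,dy)$, acting on $BUC$ and satisfying $P_{t,r}P_{r,s}=P_{t,s}$, such that:

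(a) For $f\in C^\theta$, $P_{\cdot,s}f$ is the regular solution of $Hu=0$, $u(s)=f$, on $[0,s]$.

(b) For $f\in BUC$, property (i) holds and $P_{t,s}f$ is continuous in $(t,s)$ in the supremum norm. Also, $P_{\cdot,s}f$ is a regular solution on every $[0,s-\varepsilon]$.

(c) If $v$ is regular and $Hv$ is bounded in $C^{\theta-\alpha}$, then $P_{t,s}v(s)-v(t)=\int_t^sP_{t,r}Hv(r)\,dr$.

*Proof.* Take $W=1$ and a time interval of length at most $T$ ending at $s$. Let $X^a$ be the Banach space of Borel functions $u(t,x)$ with $\sup_t\|u(t)\|_{C^a}<\infty$.

Suppose $u$ is regular and $u(s)=0$. Extend $u$ by zero past $s$. Lemma 5 with $h$ small, together with Lemma 3, gives
$$\|u\|_{X^\theta}\lesssim\|Hu\|_{X^{\theta-\alpha}}.\tag{11}$$

We solve $Hu=F\in X^{\theta-\alpha}$, $u(s)=0$, by the method of continuity. For $\kappa\equiv1$ take $u(t)=-\int_t^sG_{t,r}F(r)\,dr$. It lies in $X^\theta$ by the computation in Lemma 5, and mollification in $x$ shows that it solves the equation. Estimate (11) is uniform along the path $\kappa_\lambda=1-\lambda+\lambda\kappa$. If the solution operator $\mathcal S_\lambda$ exists, then
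$$u\mapsto\mathcal S_\lambda\big(F+(L^{\kappa_\lambda}-L^{\kappa_{\lambda'}})u\big)$$
is a contraction of $X^\theta$ whenever $|\lambda-\lambda'|$ is below a fixed constant. Its fixed point solves the problem for $\lambda'$. Finitely many steps reach $\lambda=1$.

For $f\in C^\theta$, set $P_{t,s}f=f+u(t)$, where $Hu=-L_tf$ and $u(s)=0$. Then $\|P_{t,s}f\|_{C^\theta}\lesssim\|f\|_{C^\theta}$. Lemma 3 gives uniqueness, positivity, $P_{t,s}1=1$, the composition rule, and
$$\|P_{t,s}f-f\|_\infty\le\tau\sup_r\|L_rf\|_\infty.$$
So $P_{t,s}$ extends to a positive contraction of $BUC$. For a smooth cut-off $\chi$ with $0\le\chi\le1=\chi(0)$, the last bound gives $P_{t,s}[\chi(\cdot/n)](x)\to1$. Hence $P_{t,s}$ is given by probability measures.

For $f\in C^\theta$, $P_{t,s}f$ is Lipschitz in $t$ by the equation. It is Lipschitz in $s$ by the last bound and the composition rule. Part (b) follows by density and Corollary 6.

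For (c), let $F_\varepsilon$ be the mollification of $Hv$ in $x$. By (a) and Fubini's theorem,
$$w(t)=P_{t,s}v(s)-\int_t^sP_{t,r}F_\varepsilon(r)\,dr$$
is regular and $Hw=F_\varepsilon$. Lemma 3 gives $|w-v|\le\tau\|F_\varepsilon-Hv\|_\infty\to0$. ∎

## 5. Proof of Theorem 1

### The kernel and its two-sided bound

Let $V_\pm$ be the barriers with pole $(s,y)$. They are regular away from time $s$. By Lemma 3,
$$V_-(t)\le P_{t,r}V_-(r),\qquad P_{t,r}V_+(r)\le V_+(t)\qquad(t\le r<s).\tag{12}$$
In particular, $\int P_{t,r}(x,dz)\,\rho_{s-r}(z-y)\lesssim(r-t)^{-d/\alpha}$. Integrate this against a nonnegative test function of $y$ and let $s\downarrow r$. Since $\rho_{s-r}$ is a multiple of an approximate identity, we obtain
$$\|P_{t,r}f\|_\infty\lesssim(r-t)^{-d/\alpha}\|f\|_{L^1}.\tag{13}$$

Define
$$p^\varepsilon_{t,s}(x,y)=P_{t,s-\varepsilon}\big[g^y_{s-\varepsilon,s}(y-\cdot)\big](x).$$
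This is jointly continuous by Proposition 7(b). By (12), as $\varepsilon\downarrow0$, the function $P_{t,s-\varepsilon}V_-(s-\varepsilon)$ increases and $P_{t,s-\varepsilon}V_+(s-\varepsilon)$ decreases. By (13) and Proposition 4, both are within $C(\tau-\varepsilon)^{-d/\alpha}\varepsilon^\gamma$ of $p^\varepsilon$.

Therefore all three converge to the same limit $p$, uniformly for $\tau$ in compact subsets of $(0,T]$. This limit is continuous and satisfies
$$V_-\le p\le V_+.$$
This proves (iii).

We check that $p_{t,s}(x,\cdot)$ is the density of $P_{t,s}(x,\cdot)$. For $f\in C_c$,
$$\int p^\varepsilon_{t,s}(x,y)f(y)\,dy=P_{t,s-\varepsilon}f_\varepsilon(x),\qquad f_\varepsilon(z)=\int g^y_{s-\varepsilon,s}(y-z)f(y)\,dy.$$
By Lemma 2 and the substitution $y=z+\varepsilon^{1/\alpha}w$,
$$|f_\varepsilon(z)-G^z_{s-\varepsilon,s}f(z)|\lesssim\|f\|_\infty\int\min\big(\varepsilon^{\beta/\alpha}|w|^\beta,\rho_1(w)\big)\,dw\to0.$$
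Lemma 2 also gives $G^z_{s-\varepsilon,s}f(z)\to f(z)$ uniformly. So $f_\varepsilon\to f$ uniformly, and $\int p_{t,s}(x,y)f(y)\,dy=P_{t,s}f(x)$.

Properties (i), (ii), (vi) and (viii) now follow from Proposition 7, with any $\sigma\in(\alpha,\theta)$ in (ii). Letting $\varepsilon\to0$ in $p^\varepsilon_{t,s}(\cdot,y)=P_{t,r}\,p^\varepsilon_{r,s}(\cdot,y)$ gives (vii).

Put $u(t,x)=p_{t,s}(x,y)$. Each $u(r)$ is continuous and vanishes at infinity. By (vii) and Proposition 7(b), $u$ is therefore a regular solution of $Hu=0$ on compact subintervals of $[0,s)$. This is the equation in the theorem.

### Derivative estimates

On $[t,t+\tau/2]$ we have $u\lesssim\rho_\tau(\cdot-y)$. Corollary 6 gives
$$[p_{t,s}(\cdot,y)]_{\theta,\ell}(x)\lesssim(m\rho_\tau)(x-y).\tag{14}$$

For (iv), choose $\theta>\sigma$. Continuity follows from the regularity of $u$. Apply (2) with $\sigma$ in place of $\alpha$, constant $k$ and $r=\ell$, and split the tail at $R_\tau/2$ as in (3). This gives
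$$|\Delta_x^{\sigma/2}p|\lesssim\ell^{-\sigma}m\rho_\tau+R_\tau^{-d-\sigma}.$$
The ratio of the first term to the second is $m\,(\ell/R_\tau)^{\alpha-\sigma}$. If $\sigma\ge\alpha$, it is at least $1$. If $\sigma<\alpha$, shrink $(\beta,\beta')$ so that $\beta'\le\alpha-\sigma$, which makes the ratio bounded. By Lemma 3, these choices of exponents do not change $P$. This proves (iv).

If $\alpha+\beta>1$, choose $\theta>1$. Then (14) and (iii) give $|\nabla_x\log p|\lesssim\ell^{-1}m(x-y)$. This proves (v), except for the removal of $m$ when $\alpha>1$ and $\beta'>0$.

In that case, let $\kappa^\circ=\kappa$ for $|z|\le1$, and let
$$\kappa^\circ(t,x,z)=(\alpha-1)\int_1^\infty\kappa(t,x,\lambda z/|z|)\,\lambda^{-\alpha}d\lambda\qquad(|z|>1).$$
Since $\beta'<\alpha-1$, the coefficient $\kappa^\circ$ satisfies (1) with $\beta'=0$. So its kernel obeys $|\nabla_xp^\circ_{t,t+q}|\lesssim q^{-1/\alpha}\rho_q$.

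By construction, $\int_{|z|>1}z(\kappa-\kappa^\circ)\,\nu(dz)=0$, so $L-L^\circ$ has no gradient term. Take $y=0$ and $t'=t+\tau/2$. On $[t,t']$,
$$|(L-L^\circ)u|\lesssim\rho_1*\rho_\tau+\rho_\tau\lesssim\rho_\tau/\tau.$$
Proposition 7(c) for $\kappa^\circ$ gives
$$u(t)=P^\circ_{t,t'}u(t')+\int_t^{t'}P^\circ_{t,r}(L_r-L_r^\circ)u(r)\,dr.$$
Hence
$$|\nabla u(t)|\lesssim\Big(\tau^{-1/\alpha}+\tau^{-1}\int_0^{\tau/2}q^{-1/\alpha}dq\Big)\rho_\tau\lesssim\tau^{-1/\alpha}\rho_\tau,$$
which completes (v).

### Uniqueness

Let $p$ be any continuous kernel satisfying the equation, (i) and (ii), and take $\theta<\sigma$. By (F2), the closed graph theorem and the uniform boundedness principle, $P_{t,s}:C_0\to C^\theta$ is bounded uniformly for $t\le s-\varepsilon$.

By duality, $x\mapsto p_{t,s}(x,\cdot)$ is a $C^\theta$ map into $L^1$, uniformly in these $t$. If $\alpha\ge1$, its gradient agrees for a.e. $(t,y)$ with the pointwise gradient in the equation. Fubini's theorem therefore lets us integrate the equation against $f(y)$, for $f\in C_c$. It follows that $P_{\cdot,s}f$ is a regular solution on $[0,s-\varepsilon]$.

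For two such kernels, Lemma 3 and (i) give
$$\|P_{t,s}f-\widetilde P_{t,s}f\|_\infty\le\|P_{s-\varepsilon,s}f-\widetilde P_{s-\varepsilon,s}f\|_\infty\to0.$$
Both kernels are continuous, so they coincide. Theorem 1 is proved. ∎

## 6. Why the original derivative bounds must be corrected

This section is not used in the proof. Let $S_r$ be the semigroup for $\kappa\equiv1$, with density $\zeta_r$.

**The range $0<\sigma<\alpha$.** The even function $f=\Delta^{\sigma/2}\zeta_1$ has $|\hat f(\xi)|=|\xi|^\sigma e^{-c|\xi|^\alpha}$. The bound $|f|\lesssim\rho_1$ would imply
$$|\hat f(\xi)|=|\hat f(\xi)-\hat f(0)|\lesssim\int(1-\cos\xi\cdot z)\,\nu(dz)=C|\xi|^\alpha.$$
This is false near $\xi=0$.

**The two ranges with $\beta'>0$.** Let $A=\Delta^{\sigma/2}$ with $\alpha\le\sigma<2$, or let $A=\partial_1$ with $\sigma=\alpha=1$. We construct $\kappa$ satisfying (1) such that
$$|y|^{d+\alpha}\,|Ap_{0,1}(\cdot,y)(0)|\to\infty\qquad\text{as }|y|\to\infty.$$
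This contradicts the bounds stated in [5].

By scaling,
$$AS_rf(0)=r^{-\sigma/\alpha}\int(A\zeta_1)(-x)\,f(r^{1/\alpha}x)\,dx.$$
Replacing $A$ by $-A$ if necessary, choose a nonzero $\phi\in C_c^\infty$ with $0\le\phi\le1$, supported where $(A\zeta_1)(-x)>0$. Fix $n\ge\max\{\beta/(\alpha\beta'),\,2/\alpha^2\}$ and put
$$\kappa(t,x,z)=1+\phi(t^{-1/\alpha}x)\,1_{\{|z|>t^{-n}\}},\qquad\kappa(0,x,z)=1.$$
This coefficient is even in $z$. It satisfies (1) because $t^{-\beta/\alpha}\le m(z)$ when $|z|>t^{-n}$.

Let $u(r,x)=p_{r,1}(x,y)$. Formula (5) for the constant coefficient $1$ gives
$$u(0)=S_{1/2}u(\tfrac12)+\int_0^{1/2}S_r\big[\phi(r^{-1/\alpha}\cdot)J_r\big]dr,\qquad J_r(x)=\int_{|z|>r^{-n}}D_zu(r,x)\,\nu(dz).$$
Since $|J_r|\lesssim r^{n\alpha}\le r^{2/\alpha}$, the integrand is bounded in $C_b^2$. So we may apply $A$ under the integral. Theorem 1 for $\kappa\equiv1$ gives $|A\zeta_{1/2}|\lesssim\rho_{1/2}$, so the first term contributes $O(|y|^{-d-\alpha})$ at $x=0$.

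For bounded $x$ and large $|y|$, use (iii) and keep only the jumps into $B(y,1)$ in the positive term of $J_r$. This gives
$$|y|^{d+\alpha}J_r(x)\ge c\,1_{\{r^{-n}\le|y|/2\}}-Cr^{2/\alpha}.$$
Consequently, since $\sigma\ge\alpha$,
$$|y|^{d+\alpha}Ap_{0,1}(\cdot,y)(0)\ge c\int_{(2/|y|)^{1/n}}^{1/2}r^{-\sigma/\alpha}dr-C\longrightarrow\infty.$$

## References

1. R. M. Blumenthal, R. K. Getoor, *Some theorems on stable processes*, Trans. Amer. Math. Soc. 95 (1960).
2. K. Bogdan, T. Jakubowski, *Estimates of heat kernel of fractional Laplacian perturbed by gradient operators*, Comm. Math. Phys. 271 (2007).
3. P.-É. Chaudru de Raynal, S. Menozzi, E. Priola, *Schauder estimates for drifted fractional operators in the supercritical case*, arXiv:1902.02616.
4. Z.-Q. Chen, X. Zhang, *Heat kernels and analyticity of non-symmetric jump diffusion semigroups*, Probab. Theory Related Fields 165 (2016); arXiv:1306.5015.
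5. Z.-Q. Chen, X. Zhang, *Heat kernels for time-dependent non-symmetric stable-like operators*, arXiv:1709.04614v1; J. Math. Anal. Appl. 465 (2018). Statements and numbering refer to the arXiv version.
6. Z.-Q. Chen, X. Zhang, *Heat kernels for time-dependent non-symmetric mixed Lévy-type operators*, arXiv:2010.03687.
7. H. Dong, D. Kim, *Schauder estimates for a class of non-local elliptic equations*, arXiv:1103.5069.
8. D. Gilbarg, J. Serrin, *On isolated singularities of solutions of second order elliptic differential equations*, J. Analyse Math. 4 (1955/56).
9. T. Grzywny, K. Szczypkowski, *Heat kernels of non-symmetric Lévy-type operators*, arXiv:1804.01313.
10. Z. Hao, M. Wu, X. Zhang, *Schauder's estimate for nonlocal kinetic equations and its applications*, arXiv:1903.09967.
11. P. Jin, *Heat kernel estimates for non-symmetric stable-like processes*, arXiv:1709.02836.
12. W. Liu, R. Song, L. Xie, *Gradient estimates for the fundamental solution of Lévy type operator*, Adv. Nonlinear Anal. 9 (2020).
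13. R. Mikulevičius, H. Pragarauskas, *On the Cauchy problem for integro-differential operators in Hölder classes and the uniqueness of the martingale problem*, Potential Anal. 40 (2014).
14. J. Minecki, K. Szczypkowski, *Non-symmetric Lévy-type operators*, arXiv:2112.13101.
15. K. Szczypkowski, *Regularity of fundamental solutions for Lévy-type operators*, arXiv:2003.09884.
16. H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.
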